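# Gluon Bose Correlations in Diffractive Trijet Production to All Orders in Multiple Scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

Kovner, Li and Skokov proposed that Bose correlations of gluons in a nucleus appear in DIS as a zero-angle peak between the momentum imbalance $\Delta$ of a color singlet dijet and the momentum $p_3$ of a gluon jet. Their dense target calculation relies on a small-dipole expansion, a factorization ansatz and numerical integration. We compute the near-side correlation without these steps, at leading power in the hard momentum and to all orders in multiple scattering. When all jets are hard, the Bose exchange term has a closed form at any $N_c$. It is a dip, whose bi-Laplacian in $p_3$ is proportional to minus the adjoint dipole distribution at $p_3-\Delta$. This disagrees with the peak reported in that regime, and we locate a sign in the earlier formulas that would produce such a peak. A true enhancement arises when the dijet is asymmetric, with one quark carrying nearly all of $\Delta$. There we obtain the background and the logarithmic strength of the peak at any $N_c$, and its full shape at large $N_c$.

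## I. Introduction

In Ref. [1], Kovner, Li and Skokov suggested a way to observe Bose correlations of gluons [4] in deep inelastic scattering (DIS). One selects a color singlet $q\bar q$ dijet with momenta $p_1,p_2$, together with a gluon jet with momentum $p_3$. The signal is an enhancement when $p_3$ is close to $\Delta=p_1+p_2$. For a dilute target they found a peak numerically when $p_2$ is small, and noted that it is absent for $Q\gg\Delta$.

In Ref. [2] the same authors derived the amplitude on a dense target. They expanded it in the dipole size, replaced the target average by a factorized expression, and reported a peak of angular width $Q_s/\Delta$ when all momenta are large. Related work has treated Bose correlations in diffractive dijets without a third jet [3], and incoherent diffraction of two and three jets [5]. To our knowledge, the dense target average for the observable of Refs. [1,2] has not been improved since.

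The sign of the correlation can be anticipated. The two gluons taken from the target form an antisymmetric color octet, so the amplitude is antisymmetric in their momenta. Near $p_3=\Delta$, interchanging them reverses the momentum with which the third parton was radiated. The field of a small dipole is even under this reversal, and the interference is destructive. The field of a single quark is odd, and the interference is constructive. That color algebra can reverse the sign of a Bose term was noticed for inclusive dijets in Ref. [3].

Our aim is to establish both statements for a dense target. The key observation is that the two hard exchanges commute, as color operators, with all soft rescatterings. No factorization ansatz is then needed. The results are leading terms of a large momentum expansion, with corrections estimated by the usual power counting. Nothing is expanded in $Q_s/|p_3-\Delta|$, and no numerical integration is used.

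Section II defines the observable and the target average. Section III derives the correlation for hard and for asymmetric dijets and compares it with Ref. [2]. Section IV contains our conclusions. The appendices give an independent check in the dilute limit and the color algebra.

## II. Diffractive trijet production on a dense target

All momenta and positions are transverse vectors. Labels 1, 2, 3 refer to the antiquark, quark and gluon, and primes refer to the conjugate amplitude. We use

$$
P=\tfrac12(p_2-p_1),\qquad p=\Delta+p_3,\qquad \delta=p_3-\Delta,\qquad \int_k=\int\frac{d^2k}{(2\pi)^2}.
$$

We start from the eikonal amplitude, Eq. (22) of Ref. [2]. Up to factors independent of the transverse momenta, the yield per unit area is

$$
\mathcal N=\frac1{S_\perp}\sum_{c,j}\Big\langle\Big|\int\prod_{i=1}^3 d^2z_i\,e^{ip_i\cdot z_i}\;\psi(z_2-z_1)\,\big[K_j(z_3-z_2)-K_j(z_3-z_1)\big]\,W^c\Big|^2\Big\rangle, \tag{1}
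$$

where $K_j(x)=x_j/(2\pi x^2)$ and

$$
W^c=\Omega^c(z_3)-\Omega^c(z_1),\qquad \Omega^c(z)=U^{ca}(z)\,{\rm Tr}\big[V_2\,t^aV_1^\dagger\big]. \tag{2}
$$

Here $V_i=V(z_i)$ is a fundamental Wilson line and $Vt^aV^\dagger=t^cU^{ca}$. The subtracted term, $\Omega^c(z_1)={\rm Tr}[V_2V_1^\dagger t^c]$, describes emission after the scattering. The photon wave functions $\tilde\psi(k)=\int d^2r\,e^{ik\cdot r}\psi(r)$ are

$$
\tilde\psi_L(k)=\frac{\epsilon}{k^2+\epsilon^2},\qquad \tilde\psi_T^{\,i}(k)=\frac{k^i}{k^2+\epsilon^2},\qquad \epsilon^2=z(1-z)Q^2, \tag{3}
$$

with $z$ the longitudinal momentum fraction of the quark. The index of $\psi_T$ is summed in all squares.

In the McLerran–Venugopalan (MV) model [6], $V={\rm P}\exp\big(i\int_0^1d\tau\,\alpha^at^a\big)$ with a Gaussian field,

$$
\langle\alpha^a(\tau,x)\,\alpha^b(\tau',0)\rangle=\frac{\delta^{ab}\delta(\tau-\tau')}{N_c}\int_q v(q)\,e^{iq\cdot x},\qquad v(q)=\frac{4\pi Q_s^2}{(q^2+m^2)^2}. \tag{4}
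$$

The normalization of $Q_s$ is that of Ref. [2]. The form of the infrared regulator $m$ plays no role below. We define

$$
\gamma(x)=\int_q v(q)\big(1-e^{iq\cdot x}\big),\qquad D=e^{-\gamma},\qquad S=e^{-C_F\gamma/N_c}, \tag{5}
$$

so that $D$ and $S$ are the adjoint and fundamental dipoles. We abbreviate $\gamma_{ij}=\gamma(z_i-z_j)$.

Slices at different $\tau$ are independent. Averaging each slice and using overall color neutrality gives the standard exponential formula [7–9],

$$
\big\langle\Omega^c(z_3)\,\Omega^{c}(z_{3'})^*\big\rangle=\langle{\rm out}|e^{H}|{\rm in}\rangle,\qquad H=\frac1{N_c}\sum_{i<j}\gamma_{ij}\,T_i\cdot T_j . \tag{6}
$$

The sum runs over the six Wilson lines, with color generators $T_i$. In $|{\rm in}\rangle$ the triplets $(123)$ and $(1'2'3')$ are each contracted with $t^a$. In $\langle{\rm out}|$ the pairs $(12)$, $(1'2')$ and $(33')$ are each contracted with a Kronecker delta. Equation (6) is exact in the model.

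## III. Near-side correlation in the high momentum limit

### A. Leading regions

We take $|\Delta|\sim|p_3|\sim M\gg Q_s$ and $|\delta|\ll M$, and consider two cases.

* **Hard dijet:** $|p_1|$, $|p_2|$ and $\epsilon$ are of order $M$. This is the regime of Ref. [2].
* **Asymmetric dijet:** $\mu\equiv\max(|p_2|,\epsilon,Q_s)\ll M$. The case of small $p_1$ follows by interchanging quark and antiquark.

We identify the leading regions in position space, as is done for double parton scattering [10]. Group the six points into clusters of size $1/M$ separated by much larger distances. The functions $\psi$, $K$ and $\gamma$ are smooth away from the origin, so the integrand is smooth under a rigid translation of any cluster. If a hard net momentum enters a cluster, repeated integration by parts suppresses that configuration by any power of $1/M$. Each cluster must therefore carry a small net momentum.

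For a hard dijet, the exponential decay of $\psi$ keeps $z_1$ and $z_2$ in one cluster. For an asymmetric dijet, $z_2$ and $z_{2'}$ carry no hard momentum and are unconstrained. In both cases there are four hard objects, with momenta $\Delta$, $p_3$, $-\Delta$ and $-p_3$. Since $p$ is hard, only three patterns are allowed:

1. All four objects are in one cluster.
2. The dijet is next to its conjugate, and the gluon is next to its conjugate.
3. The dijet is next to the conjugate gluon, and the gluon is next to the conjugate dijet.

The momentum $p_3$ is conjugate to

$$
b=z_3-z_{3'} .
$$

In patterns 1 and 2 we have $b\sim1/M$. They vary with $p_3$ only on the scale $M$, and we call them smooth. Any narrower structure must come from pattern 3, which is the Bose exchange term $\mathcal N_{\rm ex}$. Its $b$ integral is cut off smoothly at $b\sim1/M$, and changing the cutoff only changes the smooth part. We denote the positions of its two clusters by $x=z_{3'}$ and $y=z_3$.

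### B. Target average for a hard dijet

Write $z_{1,2}=R\mp r/2$, and similarly for the primed points. With $u=R-z_{3'}$ and $u'=z_3-R'$, the phase in Eq. (1) is exactly

$$
P\cdot(r-r')+\Delta\cdot(u+u')+\delta\cdot b . \tag{7}
$$

In the exchange region $r,r',u,u'$ are of order $1/M$. We expand $H=H_0+H_x+H_y+\dots$, where

$$
\begin{aligned}
H_0&=\frac{\gamma(b)}{N_c}\,T_x\cdot T_y,\qquad T_x=T_1+T_2+T_{3'},\quad T_y=T_{1'}+T_{2'}+T_3,\\
H_x&=\frac1{N_c}\big(\gamma_{13'}T_1+\gamma_{23'}T_2\big)\cdot T_{3'},\qquad
H_y=\frac1{N_c}\big(\gamma_{31'}T_{1'}+\gamma_{32'}T_{2'}\big)\cdot T_3 .
\end{aligned} \tag{8}
$$

The dots stand for the terms with $\gamma_{12}$ and $\gamma_{1'2'}$, and for Taylor corrections to the interaction between the clusters.

Both $u$ and $u'$ are conjugate to a hard momentum, so only terms nonanalytic in both survive. The only source of nonanalyticity in $u$ is $H_x$, and in $u'$ it is $H_y$. One power of each is therefore required.

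Each further interaction within a cluster costs $Q_s^2/M^2$, up to logarithms. Each Taylor correction costs $1/(Mb)$ or $|\nabla\gamma(b)|/M$. The subtraction in Eq. (2) does not contribute to this region, because it removes the gluon Wilson line from one of the clusters.

The operators $H_x$ and $H_y$ are color scalars acting within different clusters. They commute with each other and with $T_x$ and $T_y$. The leading term of Eq. (6) is thus $\langle{\rm out}|e^{H_0}H_xH_y|{\rm in}\rangle$.

The outgoing dijet is a singlet, so $\langle{\rm out}|(T_1+T_2)=0$ and hence $\langle{\rm out}|T_x^2=N_c\langle{\rm out}|$. Overall neutrality gives $T_x\cdot T_y=-T_x^2$. It follows that

$$
\langle{\rm out}|\,e^{H_0}=D(b)\,\langle{\rm out}| . \tag{9}
$$

All soft rescatterings reduce to a single adjoint dipole, at any $N_c$.

The singlet condition also lets us replace $T_2\to-T_1$ and $T_{2'}\to-T_{1'}$. Appendix B gives $\langle{\rm out}|(T_1\cdot T_{3'})(T_3\cdot T_{1'})|{\rm in}\rangle=-N_c(N_c^2-1)/4$. Therefore

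$$
\langle W^cW^{c*}\rangle\;\to\;-\frac{C_F}{2}\,D(b)\,(\gamma_{13'}-\gamma_{23'})(\gamma_{31'}-\gamma_{32'}). \tag{10}
$$

The remaining integrals are elementary. Since $\partial_mK_j(b)=(\delta_{jm}-2\hat b_j\hat b_m)/(2\pi b^2)$, the two emission kernels give

$$
r_m\,\partial_mK_j(b)\;r'_n\,\partial_nK_j(-b)=\frac{r\cdot r'}{4\pi^2b^4}.
$$

The $u$ integral is

$$
\int d^2u\,e^{i\Delta\cdot u}(\gamma_{13'}-\gamma_{23'})=-v(\Delta)\big(e^{i\Delta\cdot r/2}-e^{-i\Delta\cdot r/2}\big).
$$

The $r$ integral is then

$$
\int d^2r\,r_m\,\psi(r)\big(e^{ip_2\cdot r}-e^{-ip_1\cdot r}\big)=-iG_m,\qquad G_m=(\partial_m\tilde\psi)(p_2)-(\partial_m\tilde\psi)(-p_1).
$$

The $u'$ and $r'$ integrals give the complex conjugate. We arrive at

$$
\boxed{\;\mathcal N_{\rm ex}=-B\int d^2b\;e^{i\delta\cdot b}\,\frac{D(b)}{b^4},\qquad B=\frac{C_F}{8\pi^2}\,v(\Delta)^2\,|G|^2\simeq\frac{2C_FQ_s^4}{\Delta^8}\,|G|^2\;} \tag{11}
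$$

No expansion in $\Delta/P$ or $\Delta/Q$ was made. With $d_i=p_i^2+\epsilon^2$ and $\theta_{12}$ the angle between $p_1$ and $p_2$,

$$
\begin{aligned}
|G_L|^2&=4\epsilon^2\Big|\frac{p_1}{d_1^2}+\frac{p_2}{d_2^2}\Big|^2,\\
|G_T|^2&=2\epsilon^4\Big(\frac1{d_1^2}-\frac1{d_2^2}\Big)^2+2\Big(\frac{p_1^4}{d_1^4}+\frac{p_2^4}{d_2^4}-\frac{2p_1^2p_2^2\cos2\theta_{12}}{d_1^2d_2^2}\Big).
\end{aligned} \tag{12}
$$

Because $B\ge0$ and $D>0$,

$$
\mathcal N_{\rm ex}(\delta)-\mathcal N_{\rm ex}(0)=B\int d^2b\,(1-\cos\delta\cdot b)\,\frac{D(b)}{b^4}\;\ge\;0 . \tag{13}
$$

The exchange term has its **minimum** at $p_3=\Delta$. This holds for both photon polarizations and survives the average over the direction of $P$.

The dip can be separated from the background without reference to the cutoff. The operator $W^c$ starts at second order in the field (Appendix A), so the smooth part is of order $Q_s^4$. By dimensional analysis it is of order $BM^2$, up to logarithms. Its $n$-th derivative is of order $BM^{2-n}$. Differentiating with respect to $p_3$ at fixed $p_1,p_2$, we find for the full yield

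$$
\begin{aligned}
\nabla^2\mathcal N(0)-\nabla^2\mathcal N(\delta)&=B\int d^2b\,(1-\cos\delta\cdot b)\,\frac{D(b)}{b^2},\\
\nabla^4\mathcal N(\delta)&=-B\int d^2b\;e^{i\delta\cdot b}D(b).
\end{aligned} \tag{14}
$$

For $\delta\sim Q_s$ the relative corrections are $O(Q_s/M)$, up to logarithms.

A narrow peak would have its lowest curvature at the center, and the first line shows the opposite. The second line shows that the delta function characteristic of Bose correlations appears in the fourth derivative. It has a negative sign and is smeared by the momentum broadening of one gluon crossing the nucleus. We make no claim about broad extrema of the smooth part.

### C. Target average for an asymmetric dijet

The dipole sizes $r=z_2-z_1$ and $r'=z_{2'}-z_{1'}$ may now be as large as $1/Q_s$. We introduce

$$
\int_{rr'}(\cdots)\equiv\int d^2r\,d^2r'\;e^{ip_2\cdot(r-r')}\,\psi(r)\,\psi^*(r')\,(\cdots).
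$$

**Exchange term.** The clusters are $\{1,3'\}$ at $x$ and $\{3,1'\}$ at $y$. With $u=z_1-z_{3'}$ and $u'=z_3-z_{1'}$, the phase is $p_2\cdot(r-r')+\Delta\cdot(u+u')+\delta\cdot b$.

As before, we need one power each of $\gamma(u)\,T_1\cdot T_{3'}/N_c$ and $\gamma(u')\,T_3\cdot T_{1'}/N_c$. Both commute with $H_0=H|_{u=u'=0}$, which involves only the total charge of each cluster. The $u$ and $u'$ integrals give $v(\Delta)^2$, and so

$$
\boxed{\;\mathcal N_{\rm ex}=-\frac{v(\Delta)^2}{N_c^2}\int d^2b\;e^{i\delta\cdot b}\int_{rr'}E(b,r)\cdot E(-b,r')\;\langle\mathcal O\rangle\;} \tag{15}
$$

Here $E(b,r)=K(b-r)-K(b)$ and $\langle\mathcal O\rangle=-\langle{\rm out}|e^{H_0}(T_1\cdot T_{3'})(T_3\cdot T_{1'})|{\rm in}\rangle$.

Define $X=V_x^\dagger V_2$, $Y=V_{2'}^\dagger V_y$ and $Z=V_x^\dagger V_y$. Appendix B shows that, at any $N_c$,

$$
8\,\mathcal O={\rm Tr}Z\,\Big({\rm Tr}X\;{\rm Tr}[Z^\dagger Y]+{\rm Tr}Y\;{\rm Tr}[XZ^\dagger]\Big)-{\rm Tr}[YZ^\dagger XZ]-{\rm Tr}[XZ^\dagger YZ]. \tag{16}
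$$

Every trace in the first two terms is a dipole, since ${\rm Tr}[Z^\dagger Y]={\rm Tr}[V_xV_{2'}^\dagger]$ and ${\rm Tr}[XZ^\dagger]={\rm Tr}[V_2V_y^\dagger]$. The last two terms are suppressed by $1/N_c^2$. Using $z_2=x+r$ and $z_{2'}=y+r'$,

$$
\langle\mathcal O\rangle=\frac{N_c^3}{8}\,S(b)\,\big[S(r)\,S(r'+b)+S(r-b)\,S(r')\big]+O(N_c). \tag{17}
$$

Equations (15) and (17) give the full shape of the correlation for arbitrary $Q_s/\epsilon$, $Q_s/p_2$ and $Q_s/\delta$.

At $b=0$ the average can be done at any $N_c$ (Appendix B):

$$
\langle\mathcal O\rangle_{b=0}=\frac{N_c(N_c^2-1)}{4}\,\mathcal T(r,r'),\qquad 
\mathcal T=\exp\Big[-\frac{\gamma(r)+\gamma(r')}{2}+\frac{\gamma(r-r')}{2N_c^2}\Big]. \tag{18}
$$

For $b\ll1/\mu$ the gluon is radiated by the hard antiquark alone, and $E(b,r)\cdot E(-b,r')\to-1/(4\pi^2b^2)$. This sign is opposite to that for a small dipole. The $b$ integral then gives a logarithmic peak,

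$$
\mathcal N_{\rm ex}\simeq\frac{C_F\,v(\Delta)^2}{8\pi}\,\ln\frac{M^2}{\delta^2}\;\int_{rr'}\mathcal T(r,r'),\qquad \mu\ll\delta\ll M. \tag{19}
$$

At large $N_c$ the last factor is $\big|\int d^2r\,e^{ip_2\cdot r}\psi(r)S(r)\big|^2\ge0$. For a longitudinal photon at $p_2=0$ it is strictly positive for every $N_c$ and $Q_s$, because $\psi_L=\epsilon K_0(\epsilon r)/2\pi$ and $\mathcal T$ are both positive. In this regime the enhancement survives multiple scattering.

**Background.** A large dipole can be brought to the singlet state by soft scatterings. A single hard exchange is then sufficient, and pattern 1 dominates the smooth part. There the emission kernel reduces to $-K(z_3-z_1)$.

We expand Eq. (6) to first order in the interactions within the cluster $\{1,3,1',3'\}$. These again commute with the soft evolution. The subtractions in $W^c$ and $W^{c*}$ remove every term that does not depend on both $z_3$ and $z_{3'}$, leaving only the $(33')$ interaction. Since $\langle{\rm out}|T_3\cdot T_{3'}=-N_c\langle{\rm out}|$,

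$$
\langle W^cW^{c*}\rangle\to\int_q v(q)\big(e^{-iq\cdot z_3}-e^{-iq\cdot z_1}\big)\big(e^{iq\cdot z_{3'}}-e^{iq\cdot z_{1'}}\big)\;\big\langle{\rm Tr}[t^aX]\,{\rm Tr}[t^aY]\big\rangle_{b=0}.
$$

The hard integrals set $q=p$ and give the squared Lipatov vertex, $|\Delta/\Delta^2+p_3/p_3^2|^2=p^2/(\Delta^2p_3^2)$. With Eq. (B4) for the average,

$$
\mathcal N_{\rm bg}=C_F\,\frac{v(p)\,p^2}{\Delta^2p_3^2}\int_{rr'}\big[S(r-r')-\mathcal T(r,r')\big]. \tag{20}
$$

This holds at any $N_c$. The other smooth terms are suppressed by powers of $\mu/M$.

### D. The angular correlation

Consider an asymmetric dijet with $|p_3|=|\Delta|$, and let $\phi$ be the angle between these two vectors. After averaging over the direction of $p_2$, the yield is even in $\phi$. Equation (20) is proportional to $1/\cos^2(\phi/2)$. For $\phi\lesssim\mu/\Delta$, at leading power,

$$
C(\phi)\equiv\frac{\mathcal N(\phi)}{\mathcal N(0)}=1+\frac{\phi^2}{4}-\frac{\mathcal N_{\rm ex}(0)-\mathcal N_{\rm ex}(\delta)}{\mathcal N_{\rm bg}(0)},\qquad |\delta|=|\Delta\,\phi| . \tag{21}
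$$

The difference in the numerator converges at small $b$, so the cutoff drops out.

To see that the enhancement can overcome the rise of the background, take a longitudinal photon with $|p_2|,Q_s\ll\epsilon\ll\Delta$. The dipoles can then be expanded, and Eqs. (20) and (15) become (see Appendix A)

$$
\mathcal N_{\rm bg}(0)=\frac{\pi C_FQ_s^4}{2\Delta^6\epsilon^4},\qquad 
\mathcal N_{\rm ex}=\frac{C_F\,v(\Delta)^2}{2\epsilon^2}\int_l\frac{l\cdot(l-\delta)}{d\,d'},
$$

with $d=l^2+\epsilon^2$ and $d'=(l-\delta)^2+\epsilon^2$. We use $2\,l\cdot(l-\delta)=d+d'-\delta^2-2\epsilon^2$ and

$$
\int_l\frac1{d\,d'}=\frac{{\rm arcsinh}\,\xi}{4\pi\epsilon^2\,\xi\sqrt{1+\xi^2}},\qquad \xi=\frac{|\delta|}{2\epsilon}.
$$

The result is

$$
C(\phi)=1+\frac{\epsilon^2}{\Delta^2}\left[\xi^2+4-\frac{4(1+2\xi^2)}{\xi\sqrt{1+\xi^2}}\,{\rm arcsinh}\,\xi\right]=1-\frac{13}{12}\,\phi^2+\dots \tag{22}
$$

The full yield has a local maximum at zero angle. At $\phi=4\epsilon/\Delta$ it has fallen by about $3.6\,\epsilon^2/\Delta^2$, and at larger angles the background takes over.

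### E. Comparison with earlier calculations

Reference [1] found its peak at $p_1=\Delta=p_3=10$ GeV and $Q=1$ GeV, and only for $p_2\lesssim4$ GeV. This agrees qualitatively with the passage from Eq. (19) to Eq. (11) as $p_2$ grows.

Equation (13), however, contradicts the narrow peak reported for hard dijets in Ref. [2]. The formulas in the arXiv version of that paper differ from ours in three ways.

1. **The relative sign of the two emissions.** Equation (33) of Ref. [2] correctly contains $(l^n/l^2)\,\partial_P[\Psi(P+l/2)-\Psi(P-l/2)]$. At the end of its Sec. III C this is rewritten as $\mathcal M(l)-\mathcal M(-l)$, with $\mathcal M(l)\propto(l^n/l^2)\,\partial_P\Psi(P+l/2)$. Since $l^n$ is odd, this turns the difference of wave functions into a sum. The exchange term then becomes proportional to
$$
\int_l\frac{l\cdot(l-\delta)}{l^2(l-\delta)^2}\simeq\frac1{4\pi}\ln\frac{M^2}{\delta^2}.
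$$
After smearing, this is a peak at $p_3=\Delta$ of width $Q_s/\Delta$, as reported there. These formulas are stated to underlie the numerical results, although we cannot verify what the code contained.

2. **The attenuation factor.** In the exchange region the factorized Eq. (36) of Ref. [2] gives $D(R-z_3)\,D(R'-z_{3'})\simeq D(b)^2$. The exact factor is $D(b)$, so the ansatz doubles the broadening.

3. **The omitted terms.** The last three terms in Eq. (35) of Ref. [2] indeed do not affect the exchange region. They are needed in the background, where they cancel a contribution linear in $Q_s^2$. The yield for a hard dijet starts at order $Q_s^4$, as Eq. (A2) shows.

## IV. Conclusions

We have computed the Bose exchange term in diffractive trijet production to all orders in multiple scattering. For hard dijets it is the dip of Eq. (11), valid at any $N_c$. Over the range $\delta\sim Q_s$ it changes the yield by a relative amount of order $Q_s^2/M^2$, up to logarithms. There is no near-side peak of width $Q_s/\Delta$ in this limit.

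The enhancement should be sought in asymmetric dijets with $p_2^2,\ z(1-z)Q^2\ll\Delta^2$. Equations (15)–(21) describe it on a dense target, and Eq. (22) exhibits a zero-angle maximum in closed form.

For asymmetric dijets we evaluated the full shape only at large $N_c$. We demonstrated a local maximum of the total yield only for a longitudinal photon with $|p_2|,Q_s\ll\epsilon$. Mapping that maximum at other parameters requires evaluating the integrals in Eq. (21), which we have not done. Like Ref. [2], we have also omitted small-$x$ evolution and Sudakov radiation [11]. These effects, and power corrections, will matter in a comparison with data.

## Appendix A: Dilute target limit

Here we check the signs and normalizations by a momentum space calculation that does not use Eq. (6). Write

$$
W^c=\big(U^{ca}(z_3)-\delta^{ca}\big)\,{\rm Tr}[t^aV_1^\dagger V_2]+{\rm Tr}\big(t^c[V_1^\dagger,V_2]\big).
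$$

With $\alpha_i=\int d\tau\,\alpha(\tau,z_i)$, the lowest nonvanishing order is

$$
W^c=\frac i2f^{abc}\big(\alpha_1^a\alpha_2^b+\alpha_2^a\alpha_3^b-\alpha_1^a\alpha_3^b\big). \tag{A1}
$$

For parton momenta $q_1+q_2+q_3=0$, the wave function in Eq. (1) is $i(q_3/q_3^2)[\tilde\psi(-q_1)-\tilde\psi(q_2)]$. Assign momentum $k$ to $\alpha^a$ and $p-k$ to $\alpha^b$, and define

$$
\chi(k)=\tilde\psi(-p_1)+\tilde\psi(p_2)-\tilde\psi(k-p_1)-\tilde\psi(p_2-k).
$$

The last two terms of Eq. (A1) give $i\chi(k)(k-\Delta)/(k-\Delta)^2$. The first gives $-i\chi(k)\,p_3/p_3^2$, up to terms symmetric under $k\leftrightarrow p-k$, which $f^{abc}$ removes. The two Wick contractions then yield

$$
\mathcal N=\frac{C_F}{4}\int_k v(k)\,v(p-k)\,\big|h(k)-h(p-k)\big|^2,\qquad h(k)=\Big[\frac{k-\Delta}{(k-\Delta)^2}-\frac{p_3}{p_3^2}\Big]\chi(k). \tag{A2}
$$

This is the MV average of the dilute result of Refs. [1,2]. Below we set $k=\Delta+l$, so that $p-k=\Delta+(\delta-l)$.

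**Hard dijet.** At small $l$, $h_j\simeq-\hat l_j\,(\hat l\cdot G)$. Hence $|h(k)-h(p-k)|^2\simeq|G|^2\sin^2\vartheta$, where $\vartheta$ is the angle between $l$ and $\delta-l$. For $\delta\ll l\ll M$ the angular average of $\sin^2\vartheta$ is $\delta^2/2l^2$. The nonanalytic part of Eq. (A2) is therefore

$$
+\frac{C_F\,v(\Delta)^2|G|^2}{32\pi}\;\delta^2\ln\frac{M^2}{\delta^2}=\frac{\pi B}{4}\,\delta^2\ln\frac{M^2}{\delta^2}.
$$

This agrees with Eq. (13) at $D=1$ in both sign and magnitude.

**Asymmetric dijet.** For $l\sim\mu$ we have $h\simeq\eta(l)\equiv(l/l^2)[\tilde\psi(p_2)-\tilde\psi(p_2+l)]$. The cross term of Eq. (A2) is

$$
-\frac{C_F}{2}\,v(\Delta)^2\int_l\eta(l)\cdot\eta(\delta-l),
$$

which is Eq. (15) with all Wilson lines set to unity. The two regions where $k$ or $p-k$ is soft give

$$
\frac{C_F}{2}\,\frac{v(p)\,p^2}{\Delta^2p_3^2}\int_k v(k)\,\big|\tilde\psi(p_2)-\tilde\psi(p_2-k)\big|^2,
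$$

which is Eq. (20) with $S-\mathcal T\simeq\frac12[\gamma(r)+\gamma(r')-\gamma(r-r')]$. Inserting $\tilde\psi_L(0)-\tilde\psi_L(l)=l^2/[\epsilon(l^2+\epsilon^2)]$ gives the expressions used in Sec. III D.

## Appendix B: Wilson line correlators

### 1. The exchange operator

We let the two hard vertices act on $|{\rm in}\rangle$. A generator $T^e$ acts as

$$
V\to Vt^e,\qquad V^\dagger\to-t^eV^\dagger,\qquad U^{ca}t^a\to-U^{cd}\,[t^e,t^d].
$$

The antiquark 1 and the two gluons contribute one minus sign each. Including the minus sign in the definition of $\mathcal O$,

$$
\mathcal O=U_y^{cd}\,U_x^{cd'}\;{\rm Tr}\big(X[t^g,t^d]\,t^e\big)\;{\rm Tr}\big(Y\,t^g[t^e,t^{d'}]\big). \tag{B1}
$$

The adjoint lines are absorbed by $U_y^{cd}U_x^{cd'}t^{d'}=Zt^dZ^\dagger\equiv s^d$.

Each of the indices $d,e,g$ appears in a commutator, so the $1/N_c$ term of the Fierz identity drops out. We may therefore use $t^aAt^a=\frac12{\rm Tr}A$ and ${\rm Tr}[At^a]\,{\rm Tr}[A't^a]=\frac12{\rm Tr}[AA']$. Summing over $e$ and then over $g$,

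$$
\begin{aligned}
\mathcal O&=\tfrac12\,{\rm Tr}\big(X[t^g,t^d]\,(s^dYt^g-Yt^gs^d)\big)\\
&=\tfrac14\Big({\rm Tr}X\,{\rm Tr}[t^ds^dY]+{\rm Tr}Y\,{\rm Tr}[Xt^ds^d]-{\rm Tr}[Xs^d]\,{\rm Tr}[t^dY]-{\rm Tr}[Xt^d]\,{\rm Tr}[s^dY]\Big).
\end{aligned} \tag{B2}
$$

The sum over $d$, with $t^ds^d=\frac12({\rm Tr}Z)\,Z^\dagger$, gives Eq. (16).

For $X=Y=Z=1$ we get $\mathcal O=N_c(N_c^2-1)/4$, the color factor used in Eq. (10). For $X=Y=1$ we get $\mathcal O=\frac{N_c}{4}\big(|{\rm Tr}Z|^2-1\big)$. Its average is $\frac14N_c(N_c^2-1)D(b)$, which confirms Eq. (9).

### 2. The correlators at $b=0$

At $x=y$ we have $Z=1$, and Eq. (16) reduces to

$$
\frac{4\,\mathcal O}{N_c}={\rm Tr}X\,{\rm Tr}Y-\frac1{N_c}{\rm Tr}[XY]=2\,U^{ab}_x\,{\rm Tr}\big[t^aV_2\,t^bV_{2'}^\dagger\big]. \tag{B3}
$$

The right side describes a quark, an antiquark and a gluon, which have a unique singlet state. In that state $T_q\cdot T_g=T_{\bar q}\cdot T_g=-N_c/2$ and $T_q\cdot T_{\bar q}=1/(2N_c)$. The exponential formula of Eq. (6) then gives the known three-point average [7,8], $(N_c^2-1)\,\mathcal T(r,r')$. This proves Eq. (18).

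Finally, $\langle{\rm Tr}[XY]\rangle=N_c\,S(r-r')$, so

$$
\big\langle{\rm Tr}[t^aX]\,{\rm Tr}[t^aY]\big\rangle=\frac12\Big\langle{\rm Tr}[XY]-\frac1{N_c}{\rm Tr}X\,{\rm Tr}Y\Big\rangle=C_F\big[S(r-r')-\mathcal T(r,r')\big]. \tag{B4}
$$
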